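# THE $B_s$ WIDTH DIFFERENCE AT ORDER $\alpha_s/m_b$, A LARGE-$N_c$ CALCULATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the correction of order $\alpha_s\bar\Lambda/m_b$ to the width difference $\Delta\Gamma$ of the $B_s$–$\bar B_s$ system at leading order in $1/N_c$. The result is in closed form, is exact in $m_c/m_b$, and needs no hadronic input besides the $B_s$ mass and decay constant. Near the charm threshold it reproduces the exclusive $D_s^{(*)}\bar D_s^{(*)}$ sum together with its radiative corrections. With pole masses, the new term is about $-0.7\%$ of the parton result.

## 1 What is missing in $\Delta\Gamma$?

The survey [1] closes with the estimate $\Delta\Gamma/\Gamma\simeq0.15$ and with the agreement of the exclusive and inclusive calculations. For $N_c\to\infty$ this agreement was established near the charm threshold [2], and later at any $m_c/m_b$ [3]. Both works neglect hard gluons and power corrections.

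**Experiment is now ahead of theory.** The measured value is $0.0781\pm0.0035\ {\rm ps}^{-1}$. The prediction is $0.077\ {\rm ps}^{-1}$, with an error of $0.014\ {\rm ps}^{-1}$ from the $1/m_b$ term alone (see [4]).

**The leading power is well known.** It has been computed at order $\alpha_s$ [5] and $\alpha_s^2$ [6].

**The power corrections are known only at tree level** [7, 8]. Hovhannisyan and Nierste [4] took a first step towards order $\alpha_s/m_b$. They computed the mixing of dimension-seven into dimension-six operators and checked it at large $N_c$. The analogous coefficients for lifetimes have recently been obtained [9]. To our knowledge, the $\alpha_s/m_b$ term of $\Delta\Gamma$ itself has not been published. We compute it in the large-$N_c$ setting of [2, 3].

## 2 Tools and result

We rely on:

- the heavy quark expansion, with its usual assumption of duality;
- the limit $N_c\to\infty$ at fixed $a=\alpha_sC_F/4\pi$ [10];
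- the transition $b\to c\bar cs$, with $m_s=0$ in short-distance coefficients.

Quark masses are pole masses. Let $M$ and $f$ be the mass and decay constant of the $B_s$, and set

$$t=\frac{\bar\Lambda}{m_b}=\frac{M-m_b}{m_b},\quad z=\frac{m_c^2}{m_b^2},\quad \beta=\sqrt{1-4z},\quad L_z=\ln z,\quad Y=\ln\frac{1+\beta}{1-\beta},$$

$$\Phi=2\,{\rm Li}_2(e^{-2Y})-\frac{\pi^2}{3}-2Y\ln(1-e^{-2Y}).$$

**Result.** For $t\ll\beta^2$,

$$\Delta\Gamma=\frac{G_F^2|V_{cb}V_{cs}|^2f^2Mm_b^2}{12\pi}\Big[T_0+tT_1+2a\,(\Omega_0+t\,\Omega_1)+O(a^2,t^2,1/N_c)\Big],\tag{1}$$

where $T_0=3\beta$, $T_1=-2\beta^3-12z/\beta$, and

$$\begin{aligned}\Omega_0={}&6\Phi-12\beta\ln\beta^2+\beta\Big(\frac3{2z}+9\Big)L_z+\frac32\beta(5-17z+6z^2)\\&+\Big(\frac3{2z}+6-3z-30z^2+18z^3\Big)Y,\end{aligned}\tag{2}$$

$$\boxed{\begin{aligned}\Omega_1={}&-4(1-2z)\Phi+4\beta\Big(\frac1z+2-8z\Big)\ln\beta^2\\&-\Big(\frac2{z^2}-\frac{12}z+28-140z+224z^2\Big)\frac{L_z}\beta\\&+\Big(\frac{12}{\beta^2}-\frac2{z^2}+\frac8z-28+68z-204z^2+\frac{536}3z^3\Big)Y\\&-\frac1\beta\Big(\frac4z-31+66z-72z^2\Big)-\frac\beta9\,(94+98z-804z^2).\end{aligned}}\tag{3}$$

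$T_1$ agrees with the large-$N_c$ limit of [7]. $\Omega_0$ belongs to the order computed in [5], whose formulas are given for $N_c=3$ and have not been used here. The new result is $\Omega_1$. Sections 3–5 derive (1)–(3).

## 3 Factorization and heavy quark symmetry

### 3.1 Two independent quark lines

At large $N_c$ the weak Hamiltonian is $H=2\sqrt2\,G_FV_{cb}V_{cs}^*\,J_b\cdot J_s$, with $J_b^\mu=\bar c\gamma^\mu P_Lb$ and $J_s^\mu=\bar s\gamma^\mu P_Lc$. Correlators of colour-singlet currents factorize [10], so

$$\Delta\Gamma=\frac{8G_F^2|V_{cb}V_{cs}|^2}{M}\left|\int d^4x\,\langle0|J_s^\nu(x)J_b^\mu(0)|\bar B_s\rangle\,\langle B_s|J_{b\nu}(x)J_{s\mu}(0)|0\rangle\right|.\tag{4}$$

The other pairing of the currents has $(b\bar c)(\bar bc)$ intermediate states, which are too heavy to contribute. Inserting mesons between the currents in (4) gives the factorized exclusive sum.

In the inclusive description, each factor is a quark line $b\to c\to s$, and no gluon joins the two lines. The lines are related by CPT. We therefore correct one of them and double the correction.

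### 3.2 No new hadronic parameter appears

Through order $1/m_b$, each line is expanded in three kinds of operators: $\bar s\Gamma h_v$ (with $1/m_b$ Lagrangian insertions), its total derivative, and $\bar s\overleftarrow D_\alpha\Gamma h_v$. Their matrix elements are constrained as follows [11].

- By rotation invariance and parity, the first kind involves a single constant for all $\Gamma$, insertions included.
- A total derivative gives $\bar\Lambda v_\alpha$. The heavy quark equation of motion then fixes $v\cdot\overleftarrow D$.
- The transverse derivative of the light field has a spin-3/2 part, whose matrix element vanishes. Its spin-1/2 part is fixed by the light quark equation of motion.

The ratio of a line to $f$ thus depends on the meson only through $\bar\Lambda$. It can be computed in any $0^-$ state that obeys the same equations of motion.

We set $m_b=1$ and take a free pair $b(p)\,\bar s(k)$, isotropic in its rest frame, with $p^2=1$, $k^2=0$ and $p+k=P$. This is the two-particle solution of [12], used here only for matching. To our accuracy $p\cdot k=t$.

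We expand in $k$ before integrating in $d=4-2\epsilon$ dimensions [13]. The effective-theory counterterms and the external field renormalizations cancel in the ratio to $f$.

Write $\hat k=\gamma\cdot k$. The spin singlet has $u\bar v\propto(\hat p+1)\gamma_5\hat k$, so a string $\bar vP_RXu$ becomes

$$\langle X\rangle=\tfrac12{\rm Tr}\,[\hat kP_RX(\hat p+1)],\qquad\langle\gamma^\lambda\rangle=k^\lambda .$$

The mean of $k^\lambda$ is $tP^\lambda/M^2$, so each line carries a factor $fM^2/2t$.

### 3.3 The uncorrected line

Let $k'$ be its spectator momentum and $r$ its charm momentum, with $r^2=z$. It supplies the tensor $N_{\mu\nu}=\frac18{\rm Tr}[\hat k'P_R\gamma_\mu\hat r\gamma_\nu]$. To the right of $P_R$, the Fierz identities read

$$N_{\mu\nu}\gamma^\nu\hat x\gamma^\mu=(k'\!\cdot x)\,\hat r,\qquad N_{\mu\nu}x^\mu\gamma^\nu=\tfrac14\hat r\hat x\hat k',\qquad N_{\mu\nu}\gamma^\nu\gamma^\mu=-\tfrac12\hat r\hat k'.\tag{5}$$

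On the first line the charm momentum is $\ell=q-r$, where $q=p-k'$. Put

$$s=\ell^2,\qquad y=s-z,\qquad\varrho^2=(1-y/q^2)^2-4z/q^2 .$$

By (4), a string $X^{\nu\mu}$ contributes to the bracket of (1) the amount

$$\frac{12}{t}\oint\frac{dy}{2\pi i}\;\varrho\;\overline{N_{\mu\nu}\langle X^{\nu\mu}\rangle}.\tag{6}$$

The contour surrounds the physical range of $y\ge0$. Poles give residues, and $F(y)\ln(-y)$ gives ${\rm fp}\!\int F\,dy$. Here "fp" means that the integral is cut off at $\delta$ and that terms in $\ln\delta$ and $1/\delta$ are dropped.

The bar averages over the directions of $r$ and $k'$, and includes a factor $M^2/t$:

$$\overline{k'^\alpha}=p^\alpha+k^\alpha,\qquad\overline{k'^\alpha k'^\beta}=t\,\frac{d\,p^\alpha p^\beta-g^{\alpha\beta}}{d-1}.\tag{7}$$

We write a contribution $C_0+tC_1$ as a pair $(C_0,C_1)$. Let $t'=p\cdot k'$ and $k\cdot k'=j\,tt'$, so that $q^2=1-2t'$. After the $r$ integration, a term of (6) whose trace is linear in $k$ has the form $t'[Z_0(j)+t'Z_1(j)]$. By (7) it contributes

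$$\big(Z_0(1),\ Z_0(0)+Z_1(1)\big).\tag{8}$$

### 3.4 Beware of Fierz identities in $d$ dimensions

The identities (5) are four-dimensional. However, the ultraviolet poles of the one-loop graphs multiply the tree vertex. Their infrared poles come from soft gluons and are linear in that vertex and its first derivative. These are exactly the terms removed by counterterms. Two continuations of the vertex to $d$ dimensions therefore give the same renormalized coefficients, provided one continuation is used in every pole term.

We use the continuation $\gamma_\lambda\Pi^\lambda$ of (9) below. It has the same Dirac structure as the current defining $f$, so the cancellation of section 3.2 holds in $d$ dimensions. No $\gamma_5$ trace survives, because there are only three external vectors.

## 4 Parton model and decay constant

### 4.1 The tree vertex

The tree string is $V^\nu\gamma^\mu$, with $V^\nu=\gamma^\nu\hat\ell/y$. By (5) it gives $(k\cdot r)(k'\cdot\ell)/y$. The $r$ integration replaces $12\varrho\,r^\lambda(k'\cdot\ell)$ by $A(q^2)k'^\lambda+B(q^2)q^\lambda\,(q\cdot k')$, where

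$$A(w)=w\beta_w^3,\quad B(w)=\beta_w(3-\beta_w^2),\quad\beta_w=\sqrt{1-4z/w},\quad A'=\frac B2,\quad B'=\frac{24z^2}{w^3\beta_w}.$$

Let the $b$ quark enter with momentum $K$, and put $w=K^2$. Setting $q=K-k'$ and using (7) gives the vertex

$$\begin{aligned}\Pi^\lambda(K)={}&AP^\lambda+BK^\lambda\,(K\cdot P)\\&-\frac t{d-1}\Big[(2A'+B)\big(d\,p^\lambda\,p\cdot K-K^\lambda\big)+2B'K^\lambda\big(d\,(p\cdot K)^2-w\big)\Big].\end{aligned}\tag{9}$$

At $K=p$ we find $k\cdot\Pi/t=A+B-2t(A'+B')=T_0+tT_1$. We shall also need

$$T_k\equiv t^{-2}\,k\cdot\partial_K\,(k\cdot\Pi)\big|_{K=p}=2A'+2B'+B=4(1-2z+4z^2)/\beta .$$

### 4.2 The decay constant

In Feynman gauge a gluon inserts $a\int_g\gamma^\rho\cdots\gamma_\rho/g^2$, with $\int_g=e^{\epsilon\gamma_E}\int d^dg/i\pi^{d/2}$. Put $u=g^2$, $e=p\cdot g$ and $h=k\cdot g$.

A gluon joining $b$ and $\bar s$ across a vertex $\gamma^\lambda$ has denominator $u(u-2h)(u+2e)$. Its numerator is

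$$\begin{aligned}\mathcal N^\lambda&=\langle(\gamma^\rho\hat g-2k^\rho)\gamma^\lambda(2p_\rho+\hat g\gamma_\rho)\rangle\\&=2(tg^\lambda-hp^\lambda+ek^\lambda)-(d-2)(2hg^\lambda-uk^\lambda)-4tk^\lambda.\end{aligned}\tag{10}$$

Contract with $P_\lambda/t$ and introduce Feynman parameters with $\xi+\eta\le1$. With $\Delta=\xi^2-2\xi\eta t$, the relative correction to $f$ is $a$ times

$$\int d\xi\,d\eta\left\{\frac{2(1-\epsilon)^2}{\epsilon\,\Delta^{\epsilon}}+\frac{2\xi+4(1-\eta)t+2(1-\epsilon)(1+2t)\xi^2}{\Delta^{1+\epsilon}}\right\}=-4t+O(\epsilon).$$

Dividing the line by $f$ therefore adds to $\Omega$ the pair

$$\Omega^f=(0,\ 12\beta).\tag{11}$$

## 5 The one-loop graphs

We use the abbreviation $X_n=\ln\beta^2-\frac n2L_z$.

### 5.1 Gluon between $b$ and $\bar s$

We need the absorptive part of $\int_gF$, where

$$F=\frac{\mathcal N\cdot\Pi(p+g)}{t\,u(u-2h)(w-1)}.$$

Expand to first order in $h/u$ and average over the direction of $g$:

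$$h\to te,\qquad h^2\to t^2\,\frac{de^2-u}{d-1},\qquad e=-\frac{\sigma+u}2,\qquad\sigma=1-w .$$

A dispersion relation in $w$ reduces the absorptive part to two-body phase space with squared masses $w$ and $u$. Multiple poles in $u$ become derivatives. Up to $O(\epsilon^2)$ in the prefactor, the absorptive part is

$$-\frac1{1-2\epsilon}\int_0^{\beta^2}d\sigma\ \mathop{\rm Res}_{u=0}\ F\,\big[(\sigma+u)^2-4u\big]^{1/2-\epsilon}.$$

Insert (9) and (10), keeping $\epsilon$ only where it can meet a pole:

$$\Omega_0^{bs}=\int\frac{d\sigma}{\sigma^{2\epsilon}}\Big[A\Big(\frac2\sigma+2-3\sigma\Big)+B\Big(\frac2\sigma+3-\frac72\sigma+\frac32\sigma^2\Big)\Big],$$

$$\begin{aligned}\Omega_1^{bs}=\int\frac{d\sigma}{\sigma^{2\epsilon}}\Big[&A\Big(\frac{4-4\epsilon}{\sigma^2}-\frac{4\epsilon}\sigma-6+4\sigma\Big)+B\Big(\frac{4-4\epsilon}{\sigma^2}-\frac{2\epsilon}\sigma+4\sigma-2\sigma^2\Big)\\&-(2A'+B)\Big(\frac2\sigma-4\sigma+\frac83\sigma^2\Big)-2B'\Big(\frac2\sigma+2-4\sigma+4\sigma^2-\frac43\sigma^3\Big)\Big].\end{aligned}$$

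After integration by parts, the finite part of $\Omega_1^{bs}$ is

$$2\beta^3+3T_1+{\rm fp}\!\int d\sigma\Big[-\frac{6B}\sigma+B'\Big(-\frac8\sigma-3+8\sigma-\frac72\sigma^2+\frac59\sigma^3\Big)\Big].$$

With $W_n=\int_{4z}^1w^ndw/\beta_w$, all the integrals follow from

$$W_{-1}=Y,\qquad(n+1)W_n-(4n+2)zW_{n-1}=\beta,\qquad{\rm fp}\!\int\frac{d\sigma}{\sigma w\beta_w}=\frac{X_2}\beta.\tag{12}$$

We obtain

$$\begin{aligned}\Omega_0^{bs}={}&-\frac{T_0}\epsilon+6\beta X_2-6(1-2z+2z^2+2z^3)Y+\beta(2-23z-6z^2),\\\Omega_1^{bs}={}&(T_k-T_1)\Big(\frac1\epsilon-2X_2\Big)+\Big(12-44z^2-\frac{80}3z^3\Big)Y\\&-\frac\beta9(143+790z+120z^2)-\frac{36z}\beta.\end{aligned}\tag{13}$$

### 5.2 Gluon between $c$ and $\bar s$, and charm self-energy

Write $\bar\xi=1-\xi$ and $\bar\eta=1-\eta$, and let $\Delta=\xi(z-\bar\xi s-2\eta\,k\cdot\ell)$. The vertex graph replaces $yV^\nu$ by

$$\int d\xi\,d\eta\left\{\frac{2(1-\epsilon)^2}{\epsilon\,\Delta^\epsilon}\gamma^\nu\hat\ell-\frac{2\xi\bar\xi s\,\hat\ell\gamma^\nu+4\bar\xi\bar\eta\,(sk^\nu-k\!\cdot\!\ell\,\gamma^\nu\hat\ell)-4z(\xi\ell^\nu+\bar\eta k^\nu)}{\Delta^{1+\epsilon}}\right\}.$$

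Put $\zeta=z/s$, $\mathcal L=\ln(1-s/z)$ and $I_n=\int_0^1\tau^nd\tau/(z-\tau s)$. Then $sI_0=-\mathcal L$ and $sI_n=zI_{n-1}-1/n$.

The self-energy, with its on-shell mass counterterm, multiplies $V^\nu$ by

$$-\frac1\epsilon-\frac12+\ln(-y)+sI_2+2\zeta\,[1-(3-\zeta)\mathcal L].$$

To first order in $k$, the two graphs add up to four terms:

$$-(2+6\zeta\mathcal L)V^\nu+\frac{2\ell^\nu}y-\Big[\frac1\epsilon+\frac12-\ln(-y)\Big]k\cdot\partial_\ell V^\nu+\frac{2\,k\cdot\ell\,I_2}y\,(2\ell^\nu+zV^\nu).\tag{14}$$

At $q^2=1$, the required integrals $Q_n={\rm fp}\!\int\varrho\,y^ndy$ and $S_n=\int\varrho\,s^{-n}dy$ are

$$Q_{-2}=\frac Y2-\frac{1+X_1}\beta,\quad Q_{-1}=\beta(X_1-1)-\frac Y2,\quad Q_0=\frac\beta2-zY,\quad Q_1=Q_0-\frac{\beta^3}3,$$

$$S_1=(1-2z)Y-\beta,\quad S_2=\frac\beta z-\frac{1+2z}{1-z}Y,\quad2(1-z)^2S_3=\frac{\beta^3}{z^2}+S_1+(1+z)S_2 .$$

**First term.** By (8), the structure $\gamma^\nu\hat\ell$ has the weight $(w_0,\,-2\varrho^3-2\,\partial w_0/\partial q^2)$, where $w_0=3\varrho(1-y^2/q^4)$. Integrating $\zeta\mathcal L/y$ against $w_0$ and against $-2\varrho^3$ gives, respectively,

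$$\Theta=3[Q_{-1}-(1-z^2)S_1-zQ_0-\beta L_z],$$

$$\tilde\Theta=-2[\beta^2Q_{-1}-(1-z)^2S_1+zQ_0-\beta^3L_z].$$

$\Theta$ depends on $q^2$ only through $z/q^2$. The first term is thus $-2(T_0,T_1)-6(\Theta,\ \tilde\Theta+2z\partial_z\Theta)$, with components

$$\begin{aligned}&-6\beta-18\beta X_3+9(3-4z-4z^2+4z^3)Y+9z(1+2z)\beta,\\&-2T_1(1+3X_3)-6(3+36z^2-40z^3)Y+24z(2+5z)\beta.\end{aligned}\tag{15}$$

**Second term.** Averaged over $r$, $N_{\mu\nu}k^\mu\ell^\nu$ equals $(k\cdot k')(q^2-2z)/8$ at $y=0$. This gives

$$\big(3\beta(1-2z),\ -6\beta-12z(1-2z)/\beta\big).\tag{16}$$

The last two terms are already of order $t$, so we may set $q=p$ and $k'\to p$. Then $p\cdot\ell=(1+y)/2$ and $N_{\mu\nu}k^\mu\ell^\nu=(k\cdot r-zt)/4$. The angular averages are

$$\overline{k\cdot r}=\frac t2(1-y),\qquad\overline{(k\cdot r)(k\cdot\ell)}=\frac{t^2}6\varphi,\qquad\varphi=1+2z+y-2y^2 .$$

**Third term.** The structure $k\cdot\partial_\ell V^\nu$ has the weight $\varrho\,[6(1-y)/y-2(1+y)\varphi/y^2]$, whose residue is $T_k$. It adds to $\Omega_1$

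$$T_k\Big(X_1-\frac1\epsilon\Big)-2Y+\frac{8z(1-z)}\beta-\frac\beta3(10-28z).\tag{17}$$

**Fourth term.** Its integrand is $2\varrho I_2\psi/y^2$, with

$$I_2=-\frac{\zeta^2\mathcal L+\zeta+\frac12}s,\qquad\psi=y\,[\varphi-3z(1+y)]+z(1+y)\varphi .$$

For the logarithmic part we use

$$\frac{z^2\psi}{y^2s^3}=\frac{1+2z}{y^2}+\Big(\frac2z+5-2z\Big)\Big(\frac1s-\frac1y\Big)+\frac{1+3z-4z^2-2z^3}{s^2}+\frac{2z^2(1-z)^2}{s^3}.$$

Including the residue at $y=0$, this term adds to $\Omega_1$

$$\begin{aligned}&2X_3\Big[\frac{1+2z}\beta+\beta\Big(\frac2z+5-2z\Big)\Big]-2\Big(\frac3z+3-18z-4z^2-4z^3\Big)Y\\&+\beta(4z^2+8z-1)+\frac{5(1+2z)}\beta.\end{aligned}\tag{18}$$

### 5.3 Gluon between $b$ and $c$

This graph is infrared finite for $y\ne0$. We split the contour into the cut $y>q^2\delta$ and a circle of radius $q^2\delta$, with $\delta\to0$.

**The cut.** It crosses a gluon $g$ and a charm quark $c$, with $c+g=\ell$. The string is

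$$\frac{\gamma^\nu\big[\hat\ell(\hat p\hat c\gamma^\mu+\hat g\gamma^\mu\hat c)+z(\hat p\gamma^\mu-2g^\mu)\big]}{y\;p\cdot g}.$$

By (5), its numerator contracts to

$$\mathcal R=(k\!\cdot\! r)\big[(\ell\!\cdot\! p)(c\!\cdot\! k')-(c\!\cdot\! g)(p\!\cdot\! k')+(\ell\!\cdot\! k')(p\!\cdot\! c)\big]-(k'\!\cdot\! c)\langle\hat r\hat g\hat c\rangle .$$

Work first in units $q^2=1$, with $x=2q\cdot g$ and $k'=t'n$. Then

$$2c\cdot g=y,\qquad2r\cdot g=x-y,\qquad2r\cdot c=1-x-2z,\qquad p=q+t'n,$$

and $Z=12\int dx\,dy\ \mathcal R/(tt'y\,p\cdot g)$. The region is $|2y/x-1|<\beta_w$, with $w=1-x$.

The orientation averages are $n\to q$ and $n^\alpha n^\beta\to(4q^\alpha q^\beta-g^{\alpha\beta})/3$. The values $j=1$ and $j=0$ in (8) correspond to $k\to tp$ and $k\to tn$. Restoring $q^2$ multiplies $Z$ by $q^2$ and replaces $z$ by $z/q^2$. Hence

$$\Omega_0^{\rm cut}=6\int\frac{dx\,dy}{xy}\big[1+y^2-x(1+y+y^2)+x^2y-zx(1+y-x)\big],$$

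$$\begin{aligned}\Omega_1^{\rm cut}=2(z\partial_z-1)\Omega_0^{\rm cut}+4\int\frac{dx\,dy}{xy}\Big[&\frac yx+2+y^2-2y^3-2x(1+y)+2x^2y\\&+z\big(2+3y-2x(1+y-x)\big)\Big].\end{aligned}$$

Two integrals are singular:

$$\int\frac{dx\,dy}{x^2}=Q_{-1}-\beta\ln\delta,\qquad\int\frac{dx\,dy}{xy}\equiv\mathcal D=Y^2+\frac32YL_z-\frac{\pi^2}6+{\rm Li}_2(e^{-2Y})-Y\ln\delta .$$

The others reduce to (12). Using $z\partial_z\mathcal D=\frac32Y-(X_1-\ln\delta)/\beta$, we find

$$\begin{aligned}\Omega_0^{\rm cut}={}&6\mathcal D-(6-9z-18z^2+6z^3)Y+\tfrac12\beta(11+z-6z^2),\\\Omega_1^{\rm cut}={}&-4(1-2z)\mathcal D-\frac{8(1+2z)}\beta(X_1-\ln\delta)\\&+\Big(20+16z+48z^2-\frac{128}3z^3\Big)Y+\frac\beta9(34+104z-192z^2).\end{aligned}\tag{19}$$

**The circle.** Let $\ell_1=\bar\eta\ell-\xi p$, $p_1=\bar\xi p-\eta\ell$ and $\Delta=(\xi p+\eta\ell)^2-\eta y$. The string following $\gamma^\nu/y$ is

$$\int d\xi\,d\eta\left\{\frac{2(1-\epsilon)^2}{\epsilon\,\Delta^\epsilon}\hat\ell\gamma^\mu-\frac{\hat\ell\,(4\ell_1^\mu-2\hat p_1\gamma^\mu\hat\ell_1)+z(4p_1^\mu-2\gamma^\mu)}\Delta\right\}.$$

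Integrate over $\xi+\eta$ at fixed $\tau=\eta/(\xi+\eta)$ and let $y\to0$. Put $\omega=2p\cdot\ell$, $\bar\tau=1-\tau$ and $\Delta_\tau=\bar\tau^2+\omega\tau\bar\tau+z\tau^2$. Six structures remain. The coefficient of $\hat\ell\gamma^\mu$ is

$$F_1=\frac1\epsilon-2+\int_0^1d\tau\left[-\ln\Delta_\tau+\frac2{\Delta_\tau}\Big(\omega+\bar\tau+z\tau-\omega\ln\frac{\Delta_\tau}{\tau q^2\delta}\Big)\right].$$

The other coefficients are $F_i=\int_0^1d\tau\,f_i/\Delta_\tau$, with $f_i$ given in the table below.

Define $\chi$ by $k'\cdot\ell=t'(1+\chi)/2$. It is uniformly distributed on $[-\varrho,\varrho]$, with $\varrho=\beta-4zt'/\beta$. One has $\omega=1-t'(1-\chi)$. After the azimuthal average, $k\cdot r=t\kappa/2$, where

$$\kappa=1-\chi+j\chi-t'j(1+\chi).$$

In units of $tt'/4$, the contractions (5) of the six structures are

$$E_1=(1+\chi)\kappa,\qquad E_4=-(1-\chi)(2-j),\qquad E_5=\kappa+\tfrac12E_4,\qquad E_6=E_5-zj,$$

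$$E_2=\tfrac12(1+\chi)(\kappa+t'E_4-2z)+\tfrac z2E_4,\qquad E_3=E_2+z\big(j-1+\chi-\tfrac12E_4\big).$$

Rule (8) requires three means over $\chi$ at $t'=0$. We denote by $\alpha_i$ the mean of $E_i|_{j=1}$, by $\alpha_i'$ that of $E_i|_{j=0}+\partial_{t'}E_i|_{j=1}$, and by $\alpha_i''$ that of $(1-\chi)E_i|_{j=1}$.

| $i$ | structure | $f_i$ | $\alpha_i$ | $3\alpha_i'$ | $3\alpha_i''$ |
|---|---|---|---|---|---|
| 1 | $\hat\ell\gamma^\mu$ | see $F_1$ | $1$ | $-2\beta^2$ | $2+4z$ |
| 2 | $\hat\ell\,\ell^\mu$ | $2\tau\bar\tau-4\bar\tau$ | $(1-3z)/2$ | $-2-4z$ | $1-2z-2z^2$ |
| 3 | $\hat\ell\,p^\mu$ | $2\bar\tau^2$ | $(1-2z)/2$ | $-2-4z$ | $1-z$ |
| 4 | $\gamma^\mu$ | $2z$ | $-1$ | $-6$ | $-4(1-z)$ |
| 5 | $p^\mu$ | $z(2\tau\bar\tau-4\tau)$ | $1/2$ | $-3$ | $1+2z$ |
| 6 | $\ell^\mu$ | $2z\tau^2$ | $(1-2z)/2$ | $-3$ | $1-z$ |

With everything evaluated at $\omega=q^2=1$,

$$\Omega_0^{\rm circ}=3\beta\sum_i\alpha_iF_i,\qquad\Omega_1^{\rm circ}=\sum_i\Big[\Big(3\beta\alpha_i'-\frac{12z}\beta\alpha_i\Big)F_i-3\beta\alpha_i''\,\partial_\omega F_i\Big]-12Y.$$

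The term $-12Y$ comes from the $\ln q^2$ in $F_1$.

Let $u_\pm=\frac12(\omega\pm\sqrt{\omega^2-4z})$ and $Y_\omega=\ln(u_+/u_-)$. The integrals $G_n=\int\tau^nd\tau/\Delta_\tau$ obey

$$G_0=\frac{Y_\omega}{u_+-u_-},\qquad G_1=\frac{L_z+(2-\omega)G_0}{2(1-\omega+z)},\qquad G_2=\frac{1-G_0+(2-\omega)G_1}{1-\omega+z}.$$

The remaining integral, $\mathcal G=\int d\tau\,\Delta_\tau^{-1}\ln(\Delta_\tau/\tau\delta)$, is done in the variable $\bar\tau/\tau$:

$$(u_+-u_-)\mathcal G=Y_\omega\ln\frac z\delta+\frac{Y_\omega^2}2+2\,{\rm Li}_2\Big(1-\frac{u_-}{u_+}\Big)+{\rm Li}_2(1-u_+)-{\rm Li}_2(1-u_-).$$

At $\omega=1$, the reflection, Landen and duplication identities give $\mathcal D-\beta\mathcal G=\Phi$. Differentiation gives

$$\beta^2\partial_\omega G_0=2-G_0,\qquad\beta^2\partial_\omega\mathcal G=L_z+G_1-2\ln\delta-\mathcal G .$$

Therefore

$$\begin{aligned}\Omega_0^{\rm circ}={}&\frac{T_0}\epsilon-6\beta\mathcal G+3\beta(1-2z-L_z)+12zY+\frac{3(1-6z)}{2z}(\beta L_z+Y),\\\Omega_1^{\rm circ}={}&\frac{T_1}\epsilon+4(1-2z)\beta\mathcal G-\frac{8(1+2z)}\beta\ln\delta-\Big(\frac2{z^2}-\frac{18}z+30-56z\Big)\frac{L_z}\beta\\&-\Big(\frac2{z^2}-\frac{22}z+78-152z+64z^2\Big)\frac Y{\beta^2}-\frac1\beta\Big(\frac4z-22+28z+8z^2\Big).\end{aligned}\tag{20}$$

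### 5.4 The sum

Add (11), (13) and (15)–(20). The cutoff $\delta$ cancels between (19) and (20). The poles of (13) cancel against those of (17) and (20) for every $z$, as section 3.2 requires. The finite remainder is (2) and (3), which completes the derivation.

## 6 Limits, duality and size of the correction

### 6.1 Light charm

As $z\to0$, the negative powers of $z$ and the unsuppressed logarithms cancel:

$$\Omega_0\to\frac92-2\pi^2,\qquad\Omega_1\to\frac{4\pi^2}3-\frac{121}9 .$$

Terms in $z\ln z$ should be absorbed by a running charm mass [14]. Since $T_0=3-6z+O(z^2)$ and $T_1=-2+O(z^2)$, this requires a term $-18z\ln z$ in $\Omega_0$ and none in $\Omega_1$. Expanding (2) and (3) confirms both.

### 6.2 Heavy charm: comparison with the exclusive sum

As $\beta\to0$, both $\Omega_0/T_0$ and $\Omega_1/T_1$ tend to $6\ln2-9$. The bracket of (1) becomes

$$3\Big(\beta-\frac t\beta\Big)\big[1+2a(6\ln2-9)\big].\tag{21}$$

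This can be derived independently from hadrons. Near threshold only $D_s\bar D_s$ and $D_s^*\bar D_s^*$ contribute, in an S wave and with weights $1:3$ [2]. Their phase space is proportional to $\sqrt{M-2M_{D_s}}\propto\sqrt{\beta^2-2t}$, which expands to $\beta-t/\beta$.

The one-loop corrections to the zero-recoil currents and to the decay constants are [15]

$$\eta_V=1+3a\Big(\frac{m_b+m_c}{m_b-m_c}\ln\frac{m_b}{m_c}-2\Big),\qquad\eta_A=\eta_V-2a,$$

$$\frac{f_{D_s}\sqrt{M_{D_s}}}{f\sqrt M}=1-3a\ln\frac{m_b}{m_c},\qquad\frac{f_{D_s^*}}{f_{D_s}}=1-2a .$$

At $m_b=2m_c$ the two amplitudes are corrected by $a(6\ln2-6)$ and $a(6\ln2-10)$. The weighted mean is $a(6\ln2-9)$, in agreement with (21). The duality of [2] thus persists at order $\alpha_s$ and for the most singular term of order $\alpha_s/m_b$.

### 6.3 Physical masses

For $m_c/m_b=0.3$, equations (2) and (3) give $\Omega_0=-11.49$ and $\Omega_1=-2.98$. Then

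$$\Delta\Gamma=\Delta\Gamma_{\rm parton}\,\big[1-0.99\,t-9.58\,a-2.5\,at\big].$$

Take $m_b=4.8$ GeV, $M=5.367$ GeV, $\alpha_s=0.22$ and $C_F=4/3$. The bracket is $1-0.117-0.224-0.007$. With $f=230$ MeV and $|V_{cb}V_{cs}|=0.041$, one has $\Delta\Gamma_{\rm parton}\simeq0.145\ {\rm ps}^{-1}$, so the new term is about $-0.001\ {\rm ps}^{-1}$.

Multiplying the two known corrections would suggest $+9.5\,at$. That estimate has the wrong sign and is almost four times too large.

These figures refer to pole masses and to the prefactor of (1). They must be converted before being combined with a prediction organized differently.

## 7 Conclusions

- At large $N_c$, the $\alpha_s\bar\Lambda/m_b$ term of $\Delta\Gamma$ is given by (3) for any $m_c<m_b/2$. It involves no unknown matrix element.
- The exclusive and inclusive calculations still agree near threshold when one-loop corrections are included.
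- With pole masses, the new term is below one percent of the parton result.
- The $1/N_c$ corrections and the terms of order $\alpha_sm_s/m_b$ have not been computed here, so the full $1/m_b$ error quoted in section 1 is not yet removed.
- Equation (3) does not depend on an operator basis or on a choice of evanescent operators. A future calculation at general $N_c$ can be tested directly against it.
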